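\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{quest*}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\aut}{\operatorname{Aut}}

\title{A Short Proof of Larson's Theorem on\\ Reducible Brill--Noether Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To study general curves in projective space by degeneration, one needs reducible
curves that are known to be limits of smooth curves of general moduli. Larson
showed that, under a mild numerical hypothesis, two nonspecial curves glued along
general points form such a limit whenever the union has nonnegative Brill--Noether
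number.

We give a short proof of this theorem by induction on the number of nodes. It
uses neither interpolation for restricted tangent bundles nor normal complexes, and
it removes most of the original case analysis.
\end{abstract}

\section{Introduction}

Many properties of a general curve in $\pp^r$ are most easily verified on a
reducible curve. Such a verification is useful only if the reducible curve lies in
the right component of the space of curves. This issue is central to Sernesi's
construction of families with the expected number of moduli \cite{sernesi} and to
Larson's proof of the Maximal Rank Conjecture \cite{mrc}. Its basic form is the
following.

\begin{quest*}
Suppose two curves of general moduli in $\pp^r$ are glued along general points of
$\pp^r$. Is the result a limit of smooth curves of general moduli?
\end{quest*}

Let $\overline{M}_{g,n}(\pp^r,d)$ be the stack of $n$-pointed stable maps of degree
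$d$ and genus $g$. We use the terminology of \cite{rbn}.

\begin{defi}
A \emph{BN-curve} is a point of a component of $\overline{M}_g(\pp^r,d)$ whose
general member is a nondegenerate map from a smooth curve of general moduli. (By
\cite{eh}, this general member is an embedding if $r \geq 3$, and is birational onto
its image if $r = 2$.) It is an \emph{NNS-curve} if the general member is also
nonspecial, which happens exactly when $d \geq g + r$. A stable map is
\emph{interior} if only one component of $\overline{M}_g(\pp^r,d)$ contains it.
\end{defi}

BN-curves exist exactly when $\rho(d,g,r) = (r+1)d - rg - r(r+1)$ is nonnegative.
The expected dimension of the family of those passing through $n$ given points is
\[x(d,g,n) = (r+1)d - (r-3)(g-1) - (r-1)n.\]
Our purpose is to prove the main theorem of \cite{rbn}.

\begin{thm}[Theorem~1.4 of \cite{rbn}] \label{main}
Let $\Gamma \subset \pp^r$ consist of $n \geq 1$ general points. For $i = 1, 2$, let
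$C_i \to \pp^r$ be an NNS-curve of degree $d_i$ and genus $g_i$ through $\Gamma$.
Assume that $\rho(d_1 + d_2,\, g_1 + g_2 + n - 1,\, r) \geq 0$. Assume also that
either $d_i = g_i + r$ for both $i$, or that for some $i$,
\begin{equation} \label{hyp}
x(d_i,g_i,n) \geq \begin{cases} 2 & \text{if $d_i > g_i + r$,} \\
4 & \text{if $d_i = g_i + r$.} \end{cases}
\end{equation}
Then $C_1 \cup_\Gamma C_2 \to \pp^r$ is a BN-curve. It is interior if each $C_i$ is
general in a component of the space of NNS-curves through $\Gamma$.
\end{thm}

Beyond classical results, our only input is the interpolation theorem of Atanasov,
Larson, and Yang. It says when the curves $C_i$ exist, and the original proof uses it
as well.

\begin{thm}[Corollary~1.4 of \cite{aly}] \label{aly}
Let $d \geq g + r$. Then $n$ general points of $\pp^r$ lie on an NNS-curve of degree
$d$ and genus $g$ if and only if $x(d,g,n) \geq 0$, with two exceptions: there is no
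such curve when $r \in \{3,5\}$ and $(d,g,n) = (r+2,2,10)$, although $x = 0$ there.
\end{thm}

We keep Larson's idea of breaking a rational curve off one component and regrouping
the pieces. The three degenerations in Lemma~\ref{moves} all occur in \cite{rbn}, and
Lemmas~\ref{few} and~\ref{test} are versions of Theorem~1.6 and Lemma~3.5 there. We
prove everything we need about them. The argument is simpler in three ways.

\begin{enumerate}
\item When $d_i = g_i + r$ for both $i$, the proof in \cite{rbn} has six subcases and
inducts on the total degree, on $n$, and on $\min(g_1,g_2)$. We observe that for
$n \geq r + 4$, the inequality $\rho \geq 0$ by itself allows a rational normal curve
to be removed from the component of larger genus. The whole theorem then follows by
induction on $n$, as does Larson's sharper result for $r = 3$ in \cite{rbn2}.

\item In \cite{rbn}, the degenerate curves are shown to be interior by computing the
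hypercohomology of normal complexes. We keep both halves of every curve in the
nonspecial locus, which is smooth. A single count of parameters (Lemma~\ref{smooth})
then covers all unions along general points at once.

\item The base case in \cite{rbn} is derived from interpolation for restricted
tangent bundles \cite{tan}. Ours comes from the action of $\aut \pp^r$ on $r + 2$
points.
\end{enumerate}

\begin{rem} \label{gap}
The hypotheses of Theorem~\ref{main} hold for
\begin{equation} \label{sporadic}
r = 5, \qquad (d_1,g_1) = (8,2), \qquad (d_2,g_2) = (7,0), \qquad n = 11.
\end{equation}
This case appears to be missed in the arXiv version of \cite{rbn}: the last step of
Section~4 there asserts $x(d_2,g_2,n) \geq 4$, whereas $x(7,0,11) = 0$. We settle it
by passing to the residual pencil, a standard device for curves with
$h^1(\oo(1)) = 2$ (see for instance \cite{bfk}).
\end{rem}

\paragraph{Note:} The ground field is algebraically closed of characteristic zero.
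We regard $\Gamma$ as a point of $(\pp^r)^n$, and a curve through $\Gamma$ as an
$n$-pointed stable map sending its marked points to $\Gamma$. Unions are formed by
gluing at the indicated points only.

\section{BN-curves and the Tangent Bundle of $\pp^r$}

Let $f \colon C \to \pp^r$ be an $n$-pointed stable map, and write $T = T_{\pp^r}$.
Relative to the smooth stack of pointed nodal curves, the deformations of $f$ have
tangent space $H^0(f^*T)$ and obstructions in $H^1(f^*T)$; see Section~II.1 of
\cite{kollar}. Therefore
\begin{equation} \label{lower}
\dim_f \overline{M}_{g,n}(\pp^r,d) \geq \chi(f^*T) + 3g - 3 + n
= (r+1)d - (r-3)(g-1) + n.
\end{equation}
If $H^1(f^*T) = 0$, then the space of maps is smooth over the stack of curves at $f$,
and \eqref{lower} is an equality. In particular, a nondegenerate map with
$H^1(f^*T) = 0$ is a BN-curve. Conversely, $H^1(f^*T) = 0$ for a general BN-curve.
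Indeed, by the Euler sequence this group is dual to the kernel of the Petri map, which
is injective on a general curve \cite{gieseker}.

\begin{lm} \label{few}
Let two BN-curves be glued along a nonempty set $\Delta$ of at most $r + 2$ smooth
points, whose images are in linear general position. Then the union is a BN-curve.
\end{lm}
\begin{proof}
Deform the two curves, with their marked points, to general BN-curves $f_1$ and
$f_2$. Since $\aut \pp^r$ is transitive on such configurations of points, we can keep
the image of $\Delta$ fixed while doing so. It is thus enough to treat the union $f$
of $f_1$ and $f_2$. In the sequence
\[0 \to f^*T \to f_1^*T \oplus f_2^*T \to T|_\Delta \to 0,\]
the middle term has no $H^1$. Its sections surject onto $T|_\Delta$, because by the
same transitivity the vector fields on $\pp^r$ already do. So $H^1(f^*T) = 0$.
\end{proof}

For $d \geq g + r$, let $\K(d,g,n) \subset \overline{M}_{g,n}(\pp^r,d)$ be the open
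locus of \emph{nonspecial} maps, meaning those with $H^1(f^*\oo(1)) = 0$. The source
is allowed to be singular.

\begin{lm} \label{ns}
The stack $\K(d,g,n)$ is smooth and irreducible of dimension
$(r+1)d - (r-3)(g-1) + n$, and its closure is the locus of pointed NNS-curves.

Moreover, attaching a smooth rational curve of degree $k$ to a nonspecial curve at
$j \leq k + 1$ points gives a nonspecial curve.
\end{lm}
\begin{proof}
The Euler sequence gives $H^1(f^*T) = 0$ on $\K(d,g,n)$. So this stack is smooth of
the stated dimension, and maps from smooth curves of general moduli are dense in it.
A nonspecial map from a smooth curve is given by a pointed curve, a nonspecial line
bundle, and $r + 1$ sections without common zeros. Such data form an irreducible
family, whose general member is nondegenerate because $d + 1 - g \geq r + 1$.

For the last statement, the kernel of restricting $\oo(1)$ from the union to the
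original curve is $\oo_{\pp^1}(k - j)$, which has no $H^1$.
\end{proof}

\section{Unions of NNS-curves and Deformation Theory}

Say that a triple $(d,g,n)$ \emph{interpolates} if $g \geq 0$, $d \geq g + r$, and
the evaluation map $\K(d,g,n) \to (\pp^r)^n$ is dominant. A \emph{type} is a tuple
$\tau = (d_1,g_1;\, d_2,g_2;\, n)$ with $n \geq 1$ such that both triples
$(d_i,g_i,n)$ interpolate. Given a type, put $\K_i = \K(d_i,g_i,n)$ and
$P = (\pp^r)^n$, and write $\K_i(\Gamma)$ for the fiber of $\K_i$ over
$\Gamma \in P$. The unions of this type have degree $d = d_1 + d_2$ and genus
$g = g_1 + g_2 + n - 1$.

\begin{lm} \label{smooth}
Let $\Gamma$ be general. For all $C_1 \in \K_1(\Gamma)$ and $C_2 \in \K_2(\Gamma)$,
the stack $\overline{M}_g(\pp^r,d)$ is smooth at $C_1 \cup_\Gamma C_2$ of dimension
$N = (r+1)d - (r-3)(g-1)$. A general deformation of $C_1 \cup_\Gamma C_2$ smooths all
the nodes $\Gamma$.
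\end{lm}
\begin{proof}
Since $\K_2$ is smooth, the map $\K_2 \to P$ is smooth over a dense open subset of
$P$. Over that subset, $\K_1 \times_P \K_2$ is smooth of dimension
\[\dim \K_1 + \dim \K_2 - rn = N - n.\]
Let $S$ be the universal deformation ring of $C_1 \cup_\Gamma C_2 \to \pp^r$, and let
$t_1, \ldots, t_n \in S$ be the smoothing parameters of the nodes $\Gamma$. Then
$S/(t_1, \ldots, t_n)$ is the deformation ring of $(C_1,C_2)$ in
$\K_1 \times_P \K_2$. Hence the maximal ideal of $S$ is generated by the $t_j$ and
$N - n$ further elements. As $\dim S \geq N$ by \eqref{lower}, the ring $S$ is regular
of dimension $N$, and no $t_j$ is zero.
\end{proof}

\begin{defi}
A type is \emph{good} if, for general $\Gamma$, the union $C_1 \cup_\Gamma C_2$ is a
BN-curve for all $C_1 \in \K_1(\Gamma)$ and $C_2 \in \K_2(\Gamma)$.
\end{defi}

The closure $\overline{\K}_i$ is irreducible. By a dimension count, any given dense
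open subset of it is therefore dense in the general fiber of $\overline{\K}_i \to P$.
So for general $\Gamma$, the members of $\K_i(\Gamma)$ with smooth source are dense
among all NNS-curves through $\Gamma$. Being a BN-curve is a closed condition, and
smooth points are interior. In view of Lemma~\ref{smooth}, \emph{both conclusions of
Theorem~\ref{main} hold for every good type}.

\begin{lm} \label{test}
Let $D \subset \K_1$ be a constructible set dominating $P$. Suppose that
$C_1 \cup_\Gamma C_2$ is a BN-curve whenever $C_1 \in D \cap \K_1(\Gamma)$ and
$C_2 \in \K_2(\Gamma)$ has smooth source. Then the type is good.
\end{lm}
\begin{proof}
Since $\K_1$ is irreducible, the absolute Galois group of the function field of $P$
permutes the components of the geometric generic fiber of $\K_1 \to P$ transitively.
The set $D$ is Galois-stable and meets one of these components, so it meets them all.
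Thus for general $\Gamma$, it meets every component $F$ of $\K_1(\Gamma)$.

Fix $C_2 \in \K_2(\Gamma)$ with smooth source. The curves $C_1 \cup_\Gamma C_2$ with
$C_1 \in F$ form an irreducible family. One of them is a BN-curve, and it is interior
by Lemma~\ref{smooth}. So all of them are BN-curves. The same follows for every
$C_2 \in \K_2(\Gamma)$ by density.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Given a type $\tau = (d_1,g_1;\, d_2,g_2;\, n)$, put $e_i = d_i - g_i - r \geq 0$ and
$m = n - r - 2$. In these terms, $\rho = \rho(d,g,r)$ and $x_i = x(d_i,g_i,n)$ are
\begin{align}
\rho &= g_1 + g_2 + (r+1)(e_1 + e_2) - rm, \label{rho} \\
x_i &= 4g_i + (r+1)e_i - (r-1)(m-1). \label{x}
\end{align}
By Theorem~\ref{aly}, we have $x_i \geq 0$. The same theorem shows that a triple with
$g \geq 0$ and $d \geq g + r$ interpolates whenever $x(d,g,n) > 0$ or $n \leq r + 3$.

For $n \geq 3$, consider the following moves $\tau \mapsto \tau'$. Each preserves
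$\rho$.
\[\begin{array}{c|l|l|l}
 & \tau' & x_1' & x_2' \\ \hline
\text{(a)} & (d_1 - 1,\, g_1;\ d_2 + 1,\, g_2 + 1;\ n - 1) & x_1 - 2 & x_2 + r + 3 \\
\text{(b)} & (d_1 - 1,\, g_1 - 1;\ d_2 + 1,\, g_2 + 1;\ n) & x_1 - 4 & x_2 + 4 \\
\text{(c)} & (d_1 - r,\, g_1 - r;\ d_2,\, g_2;\ n - 1) & x_1 - 3r - 1 & x_2 + r - 1
\end{array}\]
Primes will denote the objects attached to $\tau'$. We call a move \emph{allowed} if
$(d_1',g_1',n')$ interpolates. Then $\tau'$ is a type, since $x_2' > 0$ in (a) and (b),
while in (c) the second curve only loses a marked point.

\begin{lm} \label{moves}
If an allowed move takes $\tau$ to a good type, then $\tau$ is good.
\end{lm}
\begin{proof}
Let $A \in \K_1'$ be general. Because the move is allowed, the image $\Gamma'$ of its
marked points is general. In each case we attach a rational curve to $A$, and apply
Lemma~\ref{test} to the family $D$ of curves obtained in this way.

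For (a) and (b), write $\Gamma' = \{p_1, \ldots, p_{n-2}\} \cup \Delta$, where
$\Delta$ has one point in (a) and two in (b). Choose a general line $L$ containing
$\Delta$, and general points $p_{n-1}, p_n \in L$. Then $L$ is a general line,
independent of $p_1, \ldots, p_{n-2}$, so $\Gamma = \{p_1, \ldots, p_n\}$ is general.
Lemma~\ref{ns} shows that $A \cup_\Delta L \in \K_1(\Gamma)$, and that
$L \cup_{\{p_{n-1},p_n\}} C_2 \in \K_2'(\Gamma')$ for every $C_2 \in \K_2(\Gamma)$.
Since $\tau'$ is good,
\[(A \cup_\Delta L) \cup_\Gamma C_2
= A \cup_{\Gamma'} (L \cup_{\{p_{n-1},p_n\}} C_2)\]
is a BN-curve.

For (c), choose a set $\Delta$ of $r + 1$ general points of $A$ and a general point
$p \in \pp^r$. Then $\Gamma = \Gamma' \cup \{p\}$ is general. As $A$ is nondegenerate,
the $r + 2$ points $\Delta \cup \{p\}$ are in linear general position, so they lie on
a rational normal curve $R$. By Lemma~\ref{ns}, $A \cup_\Delta R \in \K_1(\Gamma)$.
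For $C_2 \in \K_2(\Gamma)$ with smooth source, we have
\[(A \cup_\Delta R) \cup_\Gamma C_2
= (A \cup_{\Gamma'} C_2) \cup_{\Delta \cup \{p\}} R.\]
Here $A \cup_{\Gamma'} C_2$ is a BN-curve because $\tau'$ is good. By Lemma~\ref{few},
so is the whole union.
\end{proof}

We now show by induction on $n$ that every type satisfying the hypotheses of
Theorem~\ref{main} is good. For $n \leq r + 2$ this is Lemma~\ref{few}, so we assume
$m \geq 1$.

\begin{proof}[Proof when $e_1 = e_2 = 0$]
Move (c) lowers $n$ and preserves $e_1 = e_2 = 0$, so it suffices to reach a type for
which (c) is allowed. By \eqref{rho}, we have $g_1 + g_2 \geq rm$.

If $m \geq 2$, label the curves so that $g_1 \geq rm/2 \geq r$. Move (c) gives
\[x_1' = 4(g_1 - r) - (r-1)(m-2) \geq (r+1)(m-2).\]
So $x_1' > 0$ or $n' = r + 3$, and the move is allowed.

If $m = 1$, then $n = r + 3$, so (b) is allowed as long as $g_1 > 0$. Apply it until
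$g_1 = 0$, and exchange the two curves. Now $g_1 \geq r$, and (c) is allowed.
\end{proof}

From now on $e_1 + e_2 > 0$. Say that $C_1$ \emph{can shed a line} if either $e_1 > 0$
and (a) is allowed, or $e_1 = 0$ and (b) is allowed. We define this for $C_2$ by
exchanging indices.

\begin{proof}[Proof when one curve can shed a line]
Say this curve is $C_1$. If $e_1 > 0$, then (a) lowers $n$ and gives
$x_2' \geq r + 3 \geq 4$. So $\tau'$ satisfies \eqref{hyp}, and is good by induction.

If $e_1 = 0$, then $e_2 > 0$. After (b), we have $e_2' > 0$ and $x_2' \geq 4$. Move (a)
with the indices exchanged is now allowed, since $x_2' - 2 > 0$. So $\tau'$ is good by
the previous paragraph.
\end{proof}

\begin{proof}[Proof when neither curve can shed a line]
We show that $\tau$ is the type \eqref{sporadic}, which is treated below. Say
\eqref{hyp} holds for $i = 1$. If $e_1 = 0$, then $4 \leq x_1 \leq 4g_1$ by \eqref{x},
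so $g_1 \geq 1$. Hence $C_1$ can fail to shed a line only because the move leads to an
exception of Theorem~\ref{aly}. That is,
\[(r,d_1,g_1,n) = (3,6,3,10), \quad (5,8,3,10), \quad (3,6,2,11),
\quad \text{or} \quad (5,8,2,11).\]
In all four cases, $\rho \geq 0$ says that $g_2 + (r+1)e_2 \geq 12$. By \eqref{x}, it
follows that $x_2 - 3g_2$ is at least $4$, $4$, $2$, or $0$, respectively.

If $g_2 \geq 2$, then $x_2 \geq 6$, and $C_2$ could shed a line. So $g_2 \leq 1$, and
hence $e_2 > 0$. The exceptions of Theorem~\ref{aly} have genus $2$, so $C_2$ could
shed a line if $x_2 \geq 2$. We are therefore in the fourth case, with $g_2 = 0$ and
$0 \leq x_2 = 6e_2 - 12 \leq 1$. Thus $d_2 = 7$.
\end{proof}

\begin{proof}[Proof for the type \eqref{sporadic}]
Let $C_1 \in \K_1$ be general, with image $\Gamma \in P$, and let
$C_2 \in \K_2(\Gamma)$ have smooth source. By Lemma~\ref{test}, it suffices to show
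that $X = C_1 \cup_\Gamma C_2 \to \pp^5$ is a BN-curve. It has degree $15$ and genus
$12$. The line bundle $M = \omega_X(-1)$ has degree $5$ on $C_1$ and degree $2$ on
$C_2 \simeq \pp^1$. A section of $M$ that vanishes on one component is a section of
$\omega_{C_i}(-1)$ on the other, and so is zero by nonspeciality. Thus $H^0(M)$
restricts injectively to each component.

We claim that $h^0(M) \leq 2$. Otherwise $H^0(M) \simeq H^0(\oo_{\pp^1}(2))$ has a
basis $u, v, w$ with $uw = v^2$ on $C_2$. On $C_1$, the section $uw - v^2$ of a line
bundle of degree $10$ vanishes at $11$ points, so it is zero. The nonconstant function
$v/u$ on $C_1$ then has square $w/u$. Twice its polar divisor is therefore contained in
the zero divisor of $u$, which has degree $5$. Since $C_1$ has genus $2$, the polar
divisor must be canonical, and $M|_{C_1} \simeq \omega_{C_1}^{\otimes 2}(q)$ for some
point $q$. But the marked points are general on $C_1$, so
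$M|_{C_1} = \omega_{C_1}(\Gamma)(-1)$ is a general point of the surface
$\operatorname{Pic}^5 C_1$. This contradiction proves the claim.

By Lemma~\ref{smooth}, $X$ lies in a component of dimension $68$ whose general member
$Y \to \pp^5$ has smooth source. This map is nondegenerate, and
$h^0(\oo_Y(1)) = 4 + h^0(\omega_Y(-1)) \leq 6$ by semicontinuity. So it is given by a
complete linear series, whose residual is a pencil of degree $7$. The pencil determines
the map up to $\aut \pp^5$. We obtain a family of pairs $(Y, g^1_7)$ of dimension
$68 - 35 = 33$.

A pencil of degree $7$ with $b$ base points on a curve of genus $12$ defines a cover of
$\pp^1$ with $k \leq 36 - 2b$ branch points. Such pairs depend on at most $k - 3 + b$
parameters, which is less than $33$ unless $b = 0$ and $k = 36$. The pairs with $b = 0$
and $k = 36$ are the simply branched covers of degree $7$ modulo $\aut \pp^1$. They form
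an irreducible family of dimension $33$, by the theorem of Clebsch and Hurwitz (see
\cite{fulton}). This family dominates $M_{12}$, because $\dim M_{12} = 33$ and every
curve of genus $12$ has a $g^1_7$, as $\rho(7,12,1) = 0$. Our family has dimension $33$,
so it is dense in this one. Hence $Y$ has general moduli, and $X$ is a BN-curve.
\end{proof}

\end{document}
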